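# Sharp total variation threshold for the complex zeros of Gaussian random polynomials with real coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract** Prosen showed that each $k$-point correlation function of the zeros of the Gaussian entire function with real coefficients tends to its complex-coefficient counterpart far from the real axis. We compare the full laws of the two zero sets in windows of growing size and find the exact threshold. In a window of width and height of order $L$, at distance $y$ from the axis, the total variation distance is at most $Le^{-(4-o(1))y^2}$. It tends to $1$ once $L\ge e^{(4+\delta)y^2}$. For Weyl polynomials of degree $N$, all bulk zeros above height $\sqrt{c\log N}$ can be made to coincide in the two ensembles with high probability if $c>1/8$. If $c<1/8$, the two laws are asymptotically singular.

&nbsp;

Zeros of Gaussian analytic functions are a standard model for the zeros of chaotic eigenstates in the Bargmann representation [3]. The coefficients are real for systems with time reversal symmetry and complex otherwise. For a planar phase space the two ensembles are
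$$f(z)=\sum_{n\ge0}a_n\frac{z^n}{\sqrt{n!}},\qquad F(z)=\sum_{n\ge0}c_n\frac{z^n}{\sqrt{n!}},\tag{1}$$
with independent standard real Gaussians $a_n$ and standard complex Gaussians $c_n$. Their truncations at degree $N$ are the Weyl polynomials $f^{(N)}$ and $F^{(N)}$. It is natural to ask how far from the symmetry line the zeros still reveal the symmetry class.

Hannay [2] computed the $k$-point correlation functions for complex coefficients. Prosen [1] computed them for real coefficients and deduced that, for fixed $k$, the two agree in the limit where all $k$ points recede from the axis. Here we compare all the zeros in a large window at once. Let $\mathrm{TV}_\Omega(g,g')$ be the total variation distance between the laws of the zero configurations of $g$ and $g'$ in $\Omega$. It is the least probability, over all couplings, that the two configurations differ. Put
$$Q=[-L,L]\times[y,y+H],\qquad L,H\ge1 .$$
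We prove that for every $0<\delta\le1/10$ and all $y\ge y_0(\delta)$,
$$\mathrm{TV}_Q(f,F)\le L\,e^{-(4-\delta)y^2}\qquad\text{if }H\le e^{y^2/\delta},\tag{2}$$
$$\mathrm{TV}_Q(f,F)\ge 1-e^{-\delta y^2/6}\qquad\text{if }L,H\ge e^{(4+\delta)y^2},\tag{3}$$
$$\mathrm{TV}_Q(f,F)\ge e^{-(4+\delta)y^2}\qquad\text{for all }L,H\ge1.\tag{4}$$
So for $H=L\to\infty$ the distance drops from $1$ to $0$ at $y\sim\frac12\sqrt{\log L}$. For polynomials, fix $0<\rho<1$ and $c>0$, and let $\Omega^{(N)}=\{|z|\le\rho\sqrt N,\ \operatorname{Im}z\ge\sqrt{c\log N}\}$. We prove that as $N\to\infty$,
$$\mathrm{TV}_{\Omega^{(N)}}(f^{(N)},F^{(N)})\ \begin{cases}\le N^{1/2-4c+o(1)},& c>1/8,\\ \to1,& c<1/8.\end{cases}\tag{5}$$

The earlier work known to us compares the two ensembles through densities and correlations of fixed order. The density of complex zeros was studied by Shepp and Vanderbei [4], Macdonald [5] and Feldheim [6]. Mixed correlations of real and complex zeros are given by Götze, Koleda and Zaporozhets [7]. Pfaffian formulas for the series with equal variances appear in [8]. Local universality within each symmetry class is due to Tao and Vu [9]. For $F$, Nazarov and Sodin proved clustering of correlations [10] and used couplings in which two functions are close on a large set [11]. Such couplings make zeros close, but not equal. We know of no earlier total variation comparison of $f$ and $F$ on growing windows.

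Our tools include Gaussian integration by parts [12] and the classical $\bar\partial$ method of interpolation, as in [13]. The proof of (3) recovers phases from zeros. This idea is related to the reconstruction theorems of Peres and Virág [14] and Ghosh and Peres [15], and to the study of the argument of $F$ by Buckley and Sodin [16].

---

We begin with a general estimate. It says that the law of the zeros in a convex set responds smoothly to a perturbation of the function, and that only the size of the perturbation *near that set* matters.

Write $|g|_*(z)=|g(z)|e^{-|z|^2/2}$. For an open set $W$, let $\mathcal A(W)$ be the space of holomorphic functions on $W$ with $\|g\|_W^2=\pi^{-1}\int_W|g|_*^2\,d^2z<\infty$. The translations
$$\tau_ug(z)=g(z+u)e^{-\bar uz-|u|^2/2}$$
satisfy $|\tau_ug|_*(z)=|g|_*(z+u)$. They preserve the law of $F$, and for real $u$ also that of $f$. "Gaussian" will mean centred, with jointly Gaussian real and imaginary parts. Constants $C$ may depend on the fixed small parameters, and $y$ is always large in terms of those parameters.

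Fix $0<\varepsilon\le1/20$ and put
$$\Lambda=e^{\varepsilon y^2},\qquad \nu=e^{-y^2/\varepsilon},\qquad q=2\lceil y^2\rceil .$$
Let $\Omega\subset\{\operatorname{Im}z\ge y/2,\ |z|\le e^{y^2/\varepsilon}\}$ be compact and convex with nonempty interior, and let $\Omega_r$ be its open $r$-neighbourhood. Set $V=\Omega_{\varepsilon y}$, and regard $\mathcal H=\mathcal A(V)$ as a real Hilbert space. We also use the norm
$$[g]=\Big(\int_{\Omega_{\varepsilon y-1}}|g|_*^q\,d^2z\Big)^{1/q}.$$
The sub-mean value inequality gives $\sup_{\Omega_{\varepsilon y-2}}|g|_*\le C[g]\le C'\|g\|_V$. If $g$ is Gaussian with $\mathbb E|g|_*^2\le C$ on $\Omega_{\varepsilon y-1}$, then Gaussian moments and Markov's inequality give, for each fixed $c>0$,
$$(\mathbb E[g]^q)^{1/q}\le Cy,\qquad \mathbb P\big([g]>e^{cy^2}\big)\le e^{-cy^4}.\tag{6}$$
We shall also use the Chernoff bound
$$e^{-|z|^2}\sum_{n>N}\frac{|z|^{2n}}{n!}\le e^{-(\sqrt N-|z|)^2},\qquad |z|\le\sqrt N.\tag{7}$$

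The general estimate is as follows.

*Let $\Phi(g)$, with $|\Phi|\le1$, be a Borel function of the zeros of $g$ in $\Omega$. It may also depend on the value $g(b)$ at one point $b\in\Omega$ with $\operatorname{dist}(b,\partial\Omega)\ge\max(y,\operatorname{diam}\Omega/20)$. Let $G=\frac12f^{(N)}+G'$, where $\sqrt N\ge\max_\Omega|z|+y^2$ and $G'$ is an independent Gaussian entire function with $\mathbb E|G'|_*^2\le1$. If $y\ge y_0(\varepsilon)$, there is $\Psi\in C^4(\mathcal H)$ with $|\Psi|\le1$ such that*
$$\|D^k\Psi(v)\|_{\rm HS}\le\Lambda\quad(v\in\mathcal H,\ 1\le k\le4),\qquad |\Psi(v)-\mathbb E\Phi(G+v)|\le\nu\quad\text{if }[v]\le1/\Lambda .\tag{8}$$

Here HS denotes the Hilbert–Schmidt norm. To prove (8), put $\lambda=e^{\gamma y^2}$, where $\gamma=\gamma(\varepsilon)>0$ will be chosen last. Constants in exponents of $\lambda$ will not depend on $\varepsilon$ or $\gamma$. Factors such as $C$ or $e^{Cy}$ are at most $\lambda$.

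*We first freeze most of the randomness.* Put $r=\lambda^{-C_1-1}$ and $\sigma=r/\lambda$, with an absolute constant $C_1$ specified below. In law, $G=g_0+\sigma\xi$. Here $\xi$ is a copy of $f^{(N)}$, and $g_0$ is independent of $\xi$ and contains an independent summand $\frac14f^{(N)}$. We identify real polynomials of degree at most $N$ with $\mathbb R^{N+1}$, so that $\xi$ is a standard Gaussian vector.

Let $\{x_j\}$ be a maximal $1$-separated subset of $\partial\Omega$. By convexity, a disc of radius $t\ge1$ contains at most $Ct$ of these points. In particular their total number is at most $Ce^{y^2/\varepsilon}$. Call $g_0$ *good* if
$$[g_0]\le\lambda\quad\text{and}\quad\max_{|z-x_j|\le1}|g_0|_*\ge1/\lambda\ \text{ for all }j.$$

Fix $l$ distinct points of the unit disc. By (7) and $\operatorname{Im}x_j\ge y/2$, the covariance of the values of $\tau_{x_j}f^{(N)}$ at these points converges uniformly, as $y\to\infty$, to the nondegenerate covariance of the values of $F$. These values therefore have a bounded joint density, and the condition at $x_j$ fails with probability at most $C_l\lambda^{-2l}$. Taking $l$ large and using (6), we find that $g_0$ is good with probability at least $1-\nu/2$.

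Now we use Cartan's minimum modulus theorem [17, Lecture 11]. If $g$ is holomorphic in $|z|\le 8e$ and $g(0)=1$, then $\log|g|\ge-C\log\max|g|$ in $|z|\le4$, outside discs whose radii sum to at most $2/5$. Here $C$ is absolute. Apply it to $\tau_{x_j}g_0$, centred and normalized at a point of the unit disc where its modulus is at least $1/\lambda$. Together with Cauchy's estimate, it gives an absolute $C_1$ and radii $\rho_j\in[2,3]$ such that
$$|g_0|_*\ge\lambda^{-C_1}\quad\text{on}\quad\Sigma_j=\{\rho_j\le|z-x_j|\le\rho_j+\lambda^{-C_1}\}.$$
The radii can be taken rational, and hence measurable in $g_0$.

Fix a good $g_0$ and write $g=g_0+\varphi$, where $\varphi\in\mathcal H$ and $[\varphi]\le5r$. Then
$$|g|_*\ge\tfrac12\lambda^{-C_1}\ \text{ on }\Sigma=\bigcup_j\Sigma_j,\qquad |g|_*\le\lambda^2\ \text{ on }\Omega_{\varepsilon y-2}.\tag{9}$$
Let $\chi_j$ be the radial function that equals $1$ inside $\Sigma_j$, equals $0$ outside it, and is linear across it. Put $\chi=\max(1_\Omega,\max_j\chi_j)$. This function is Lipschitz, equals $1$ near $\Omega$, and is supported in $\Omega_4$. Its gradient is supported in $\Sigma$ and bounded by $\lambda^{C_1}$.

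Call the zeros of $g$ in $\operatorname{supp}\chi$ *inner*. By (9), $\chi=1$ near each of them. Their power sums are
$$p_k(\varphi)=-\frac1\pi\int z^k\,\frac{g'}{g}\,\bar\partial\chi\,d^2z .$$
Their number $n=p_0$ is continuous in $\varphi$, and so is constant. Hence
$$\Phi(g)=\Phi_0(\mathbf p(\varphi)),\qquad \mathbf p=(p_1,\dots,p_n,g(b)),$$
where $\mathbf p$ is smooth and $\Phi_0$ is Borel with $|\Phi_0|\le1$. Here and below, $b$ is omitted if $\Phi$ does not involve it.

Write $e\equiv0$ if $e$ vanishes at $b$ and at the inner zeros, with multiplicity. In that case $e/g$ is holomorphic near $\operatorname{supp}\chi$. Since the derivative of $g'/g$ in the direction $e$ is $(e/g)'$, we get
$$e\equiv0\quad\Longrightarrow\quad D\mathbf p(\varphi)[e]=0.\tag{10}$$

*Next we replace any perturbation by an equivalent real polynomial of comparable norm.* Let $e^{i\alpha_j}$ be the outer normal of a supporting line of $\Omega$ at $x_j$. For $w\in\Sigma$, take the first $j$ with $w\in\Sigma_j$ and put
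$$\kappa(z,w)=\exp\big(e^{-i\alpha_j}(z-w)\big)\,\frac{z-b}{w-b}.$$
By convexity, $|\kappa(z,w)|\le Ce^{2\varepsilon y}e^{-\operatorname{dist}(z,\partial\Omega)}$ for $z\in V$. For $e\in\mathcal A(\Omega_5)$ and $z\in\Omega_{\varepsilon y-2}$ define
$$Ue(z)=\chi(z)e(z)-\frac{g(z)}{\pi}\int_\Sigma\frac{\kappa(z,w)}{z-w}\,\frac{e(w)}{g(w)}\,\bar\partial\chi(w)\,d^2w .\tag{11}$$
Since $\kappa(w,w)=1$, we have $\bar\partial Ue=0$. The integral is holomorphic off $\Sigma$ and vanishes at $b$. Thus $Ue$ is holomorphic and $Ue-e\equiv0$.

The kernel $e^{-\operatorname{dist}(z,\partial\Omega)}1_\Sigma(w)/|z-w|$ has both of its partial integrals bounded by
$$C\sup_u\sum_j\frac1{1+|u-x_j|}\le Cy^2 .$$
By Schur's test and (9), the operator $U:\mathcal A(\Omega_5)\to\mathcal A(\Omega_{\varepsilon y-2})$ has norm at most $\lambda^C$. It depends on $\varphi$ only through $g(z)$ and $1/g(w)$. The same argument therefore bounds its derivatives in directions $n_1,\dots,n_k$ by $\lambda^{C_k}\prod_i[n_i]$.

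Let $\Pi$ and $\Pi_N$ be the orthogonal projections of $L^2(\pi^{-1}e^{-|z|^2}d^2z)$ onto the entire functions and onto the polynomials of degree at most $N$. Extend $u\in\mathcal A(\Omega_{\varepsilon y-2})$ by zero, and put
$$Bu(z)=\Pi_Nu(z)+\overline{\Pi_Nu(\bar z)},\qquad \mathcal Eu=(Bu-u)|_{\Omega_5}.$$
Then $Bu$ is a real polynomial, and $\|B\|\le2$. We claim that
$$\|\mathcal E\|\le e^{-\varepsilon^2y^2/3}.\tag{12}$$

By (7), replacing $\Pi_N$ by $\Pi$ on $\Omega_5$ and on its mirror image costs at most $e^{-y^4/4}$ in operator norm. The kernel of $\Pi$ has weighted modulus $e^{-|z-w|^2/2}$. For $z\in\Omega_5$ and $t=\varepsilon y-7$, the mean value property shows that the disc $|w-z|<t$ contributes exactly $(1-e^{-t^2})u(z)$ to $\Pi u(z)$. By Young's inequality, the remaining part has operator norm at most $2e^{-t^2/2}$. The same bound holds for $\Pi u(\bar z)$, because $\bar z$ is at distance greater than $t$ from the support of $u$. This proves (12).

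If $\gamma$ is small, then $\|\mathcal EU\|\le1/2$. We can thus define the real-linear operator
$$R=R(\varphi)=BU(1+\mathcal EU)^{-1}:\ \mathcal A(\Omega_5)\to\mathbb R^{N+1}.$$
With $e'=(1+\mathcal EU)^{-1}e$, we have $Re=Ue'+\mathcal EUe'=e+(Ue'-e')$ on $\Omega_5$. Consequently
$$Re-e\equiv0,\qquad \|\partial_{n_1}\cdots\partial_{n_k}R\|\le\lambda^{C_k}\prod_i[n_i]\qquad(k\ge0).\tag{13}$$

*Now we integrate by parts in $\xi$.* Let $\omega(\varphi)=\vartheta(([\varphi]/r)^q)$, where $\vartheta$ is smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $q$ is even, $\omega$ is smooth. By Hölder's inequality, its derivatives satisfy the bound in (13). So do those of $\tilde R(\varphi)=\sigma^{-1}\omega(\varphi/2)R(\varphi)$, extended by zero. Note that $\omega(\varphi/2)=1$ on the support of $\omega$.

From now on $\varphi=\sigma\xi+v$. We write $\partial_e$ for derivatives in $v$ and $\nabla$ for the gradient in $\xi$. The adjoint of $\nabla$ is $\nabla^*w=\langle w,\xi\rangle-\operatorname{div}w$. Define multilinear weights by $W_0=\omega(\varphi)$ and
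$$W_{k+1}(e_1,\dots,e_k,e)=\partial_eW_k(e_1,\dots,e_k)+\nabla^*\big(W_k(e_1,\dots,e_k)\,\tilde Re\big).\tag{14}$$
Suppose first that $\Phi_0$ is smooth with bounded derivatives. By (10) and (13), $\partial_e\Phi=\langle\nabla\Phi,\tilde Re\rangle$ on the support of the weights. Integration by parts gives
$$\partial_e\,\mathbb E_\xi\big[\Phi(g)W_k(e_1,\dots,e_k)\big]=\mathbb E_\xi\big[\Phi(g)W_{k+1}(e_1,\dots,e_k,e)\big].\tag{15}$$
Integrated along a segment in $v$, this is an equality of two finite measures tested against $\Phi_0$. It therefore holds in integrated form for every bounded Borel $\Phi_0$.

*It remains to estimate the weights.* For a function $w(\xi,v)$ with values in a Hilbert space, put
$$|\!|\!|w|\!|\!|_m^2=\sup\ \sum_{i\le m}\mathbb E_\xi\|\nabla^i\partial_{n_1}\cdots\partial_{n_j}w\|_{\rm HS}^2 .$$
The supremum is over $v$, over $j\le m$, and over $[n_1],\dots,[n_j]\le1$. Then
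$$|\!|\!|\partial_nw|\!|\!|_m\le[n]\,|\!|\!|w|\!|\!|_{m+1},\qquad |\!|\!|\nabla^*w|\!|\!|_m\le C_m|\!|\!|w|\!|\!|_{m+1},$$
$$|\!|\!|\tilde Rw|\!|\!|_m\le\lambda^{C_m}|\!|\!|w|\!|\!|_m,\qquad |\!|\!|W_0|\!|\!|_m\le\lambda^{C_m}.\tag{16}$$
The first inequality is immediate. The second is the dimension-free continuity of the divergence between Gaussian Sobolev spaces [12, Proposition 1.5.7]. For the last two, recall that the squared Hilbert–Schmidt norm of a multilinear map is its mean square on independent standard Gaussian arguments. For $\nabla^i$, these arguments are copies of $\xi$. So (13), (6) and the Leibniz rule give the stated bounds.

Extend $W_k$ linearly to tensors. We claim that for every finite combination $X$ of basis tensors in $\mathcal H^{\otimes k}$,
$$|\!|\!|W_k(X)|\!|\!|_m\le\lambda^{C_{k,m}}\|X\| .\tag{17}$$
The case $k=0$ is in (16). For the inductive step, write a tensor of order $k+1$ as $X=\sum_aX_a\otimes e_a$ with $e_a$ orthonormal, so that $\|X\|^2=\sum_a\|X_a\|^2$.

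The second term of (14) is $\nabla^*\tilde Rw$ with $w=\sum_aW_k(X_a)e_a$. Since $|\!|\!|w|\!|\!|_{m+1}^2\le\sum_a|\!|\!|W_k(X_a)|\!|\!|_{m+1}^2$, it is bounded by (16) and the inductive hypothesis.

For the first term, take independent standard real Gaussians $\zeta_a$. Put $n_\zeta=\sum\zeta_ae_a$ and $X_\zeta=\sum\zeta_aX_a$. Then
$$\sum_a\partial_{e_a}W_k(X_a)=\mathbb E_\zeta\,\partial_{n_\zeta}W_k(X_\zeta).$$
Weighted point evaluations on $\Omega_{\varepsilon y-1}$ are uniformly bounded on $\mathcal H$, so (6) applies to $n_\zeta$. The norm of this term is thus at most $\lambda^{C_{k,m+1}}\mathbb E([n_\zeta]\|X_\zeta\|)\le Cy\lambda^{C_{k,m+1}}\|X\|$. This proves (17).

Finally, put
$$\Psi(v)=\mathbb E\big[1_{\{g_0\text{ good}\}}\,\Phi(g_0+\sigma\xi+v)\,\omega(\sigma\xi+v)\big].$$
By (15) and (17) with $k\le5$, this function is $C^4$, with $\|D^k\Psi\|_{\rm HS}\le\lambda^C$. Choose $\gamma$ so small that also $\lambda^C\le\Lambda$ and $r\ge2/\Lambda$. If $[v]\le1/\Lambda$, then $\omega(\sigma\xi+v)=1$ unless $[\xi]>\lambda/2$. By (6), that event has probability less than $\nu/2$. This completes the proof of (8).

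---

We now apply (8) to the two ensembles. With $f'$ an independent copy of $f$, let
$$f_s=\sqrt{\tfrac{1+s}2}\,f+i\sqrt{\tfrac{1-s}2}\,f',\qquad -1\le s\le1 .$$
Then $\mathbb Ef_s(z)\overline{f_s(w)}=e^{z\bar w}$ and $\mathbb Ef_s(z)f_s(w)=sJ(z,w)$, where $J(z,w)=e^{zw}$. We have $f_1=f$. In law, $f_0=F$ and $f_{-s}=if_s$.

The real covariance operator of $f_s$ on $\mathcal H$ is affine in $s$. Its slope $\hat J$ depends real-linearly on $J$, and
$$\|\hat J\|_{\rm HS}^2\le\|J\|^2:=\frac1{\pi^2}\int_V\!\int_Ve^{-|z-\bar w|^2}d^2z\,d^2w .\tag{18}$$

Put $m=\lceil\Lambda^3\rceil$, $h=1/m$ and $P(s)=\mathbb E\Phi(f_s)$. For $0\le s\le1-h$ and $|t|\le1$, the function $f_{s+th}$ has the law of $G+\sqrt h f_t$, where $G$ is an independent copy of $\sqrt{1-h}\,f_{s/(1-h)}$. This $G$ has the form required in (8). Hence, by (6) and (8),
$$P(s+th)=\mathbb E\Psi_s(\sqrt hf_t)+O(\nu).\tag{19}$$
The Gaussian interpolation formula gives
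$$\frac{d^k}{dt^k}\,\mathbb E\Psi_s(\sqrt hf_t)=\Big(\frac h2\Big)^k\,\mathbb E\big\langle D^{2k}\Psi_s(\sqrt hf_t),\hat J^{\otimes k}\big\rangle,\qquad k=1,2.\tag{20}$$
It follows that
$$|P(s+h)-2P(s)+P(s-h)|\le h^2\Lambda\|J\|^2+C\nu .\tag{21}$$
Summing these second differences over $s=h,2h,\dots,1-h$, we obtain
$$P(1)-P(0)=m\big(P(h)-P(0)\big)+O\big(\Lambda\|J\|^2+m^2\nu\big).\tag{22}$$

If $\Phi$ depends only on the zeros, then $P(-h)=P(h)$. So (21) at $s=0$ also bounds $P(h)-P(0)$, and we arrive at
$$\mathrm{TV}_\Omega(f,F)\le C\big(\Lambda\|J\|^2+m^2\nu\big).\tag{23}$$
To get (2), we may assume $L\le e^{4y^2}$. Take $\Omega=Q$ and $\varepsilon=\delta/20$. By (18), $\|J\|^2\le C(L+y)e^{-4(1-\varepsilon)^2y^2}$, so (23) gives (2).

The bound (4) follows from the density of zeros of $f$ at height $u>0$, which is [1, 6]
$$\rho_1(u)=\frac{1-(4u^2+1)e^{-4u^2}}{\pi(1-e^{-4u^2})^{3/2}}=\frac1\pi-\frac{4u^2-\frac12}{\pi}e^{-4u^2}+O(u^2e^{-8u^2}).$$
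The density for $F$ is $1/\pi$. The mean numbers of zeros in $[0,1]\times[y,y+1]$ therefore differ by at least $ye^{-4y^2}/C$. By Jensen's formula, both counts have exponential tails, uniformly in $y$. Truncating them at a large multiple of $y^2$ shows that their means differ by at most $Cy^2\,\mathrm{TV}_Q(f,F)+e^{-5y^2}$. This gives (4).

---

We turn to (3). The densities differ only by about $e^{-4y^2}$. Adding such deviations along the window as if they were independent would suggest that $L\approx e^{8y^2}$ is needed to detect them. This guess is wrong. The zeros of a tall window determine the phase of the function approximately, up to one global constant, and the phase has a larger bias, of order $e^{-2y^2}$.

We need two elementary facts. The first is an identity. Write $\operatorname{sgn}u=u/|u|$, and for two points $b',b''$ let $\theta(w)=\arg\frac{w-b'}{w-b''}$. Let $\Gamma$ be a smooth real function that vanishes near $b'$ and $b''$ and equals $-\theta$ (principal branch) outside a compact set $K$. Then $\psi=\Delta\Gamma/2\pi$ is supported in $K$ and has integral zero. For every entire $g$ with $g(b')g(b'')\ne0$,
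$$\prod_{z\in K:\ g(z)=0}e^{i(\theta+\Gamma)(z)}=\frac{\operatorname{sgn}g(b')}{\operatorname{sgn}g(b'')}\,\exp\Big(i\int\psi\log|g|\,d^2w\Big).\tag{24}$$
Indeed, both sides are multiplicative in $g$ and equal $1$ for constants. For $g(w)=w-z$ the identity follows from $\int\psi(w)\log|w-z|\,d^2w=\Gamma(z)$. It therefore holds for polynomials, and the general case follows by Taylor approximation.

The second fact is a concentration bound. Let $S(g)$ be built from logarithms and phases of $g$ as below, with $|DS(g)[v]|\le\int|v/g|\,d\mu$ for a compactly supported measure $\mu$. Let $g=f_s$, where either $|s|\le1/2$ or $\operatorname{supp}\mu\subset\{\operatorname{Im}w\ge1\}$. Then for $1<p<2$,
$$\mathbb E|S-\mathbb ES|\le C_p\Big(\sum_{\square}\mu(\square)^p\Big)^{1/p},\tag{25}$$
where the sum runs over the unit lattice squares.

To see this, note that $\sum_\square\sup_\square|v|_*^2\le C\|v\|_{\mathbb C}^2$. So the gradient of $S$ in the underlying Gaussian coefficients is bounded by $C$ times the $\ell^2$ norm of the numbers $\int_\square|g|_*^{-1}d\mu$, and hence by $C$ times their $\ell^p$ norm. Moreover $\mathbb E|g|_*^{-p}\le C_p$ on $\operatorname{supp}\mu$. Now apply Pisier's Gaussian inequality $\mathbb E|S-\mathbb ES|\le C\,\mathbb E|\nabla S|$ [18]. The singularities at $g=0$ are handled by replacing $|g|$ with $(|g|^2+t^2)^{1/2}$, which preserves the gradient bound, and letting $t\to0$.

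We also recall from [6] that
$$\mathbb E\log|f_s|_*(w)=\text{const}+\tfrac12\log\Big(1+\sqrt{1-s^2e^{-4(\operatorname{Im}w)^2}}\Big).\tag{26}$$

*We construct an observable that measures the phase at one point.* By monotonicity in the window, we may take $L=H=e^{(4+\delta)y^2}$. Let $\eta=\eta(\delta)\le\delta/10^4$ be small, and put
$$d=\eta y,\qquad \varepsilon=\eta^2/20,\qquad b=iL/2,\qquad \theta(w)=\arg\frac w{w-b}.$$
Choose a smooth $2\pi$-periodic function $\Xi$ with $\Xi(\theta)=-\theta$ for $|\theta|\le\pi-1/10$. Let $\chi_0$ be a standard smooth cutoff equal to $1$ on $|w|\le d$ and supported in $|w|\le2d$. Let $\chi_b$ be a similar cutoff about $b$, with radii $L/40$ and $L/20$. Put
$$\Gamma=(1-\chi_0-\chi_b)\,\Xi(\theta).$$
The set $K$ is the union of the two larger discs and a lens of half-angle $1/10$ joining $0$ to $b$. The function $\psi=\Delta\Gamma/2\pi$ vanishes for $|w|<d$ and satisfies $|\psi(w)|\le C/|w|^2$. Define
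$$\mathcal O(g)=(\operatorname{sgn}g(0))^2e^{iZ(g)},\qquad Z(g)=2\int\psi\log|g|_*\,d^2w .\tag{27}$$

By (24), $\mathcal O(g)$ is $(\operatorname{sgn}g(b))^2$ times a function of the zeros in $K$. The set $K$ lies in the triangle
$$\mathcal T=\{|\operatorname{Re}w|\le(\operatorname{Im}w+10d)/4,\ \operatorname{Im}w\le L\}.$$
Thus (8) applies to $\mathcal O\circ\tau_{iY}$, with $\Omega=\mathcal T+iY$, for $y\le Y\le2y$. We transport all norms back by $\tau_{iY}$, so that $V$ now denotes the $\varepsilon y$-neighbourhood of $\mathcal T$.

For real $Y$ put $P(Y,s)=\mathbb E\,\mathcal O(\tau_{iY}f_s)$. Since $\mathcal O(ig)=-\mathcal O(g)$, we have $P(Y,0)=0$. Our aim is to show that
$$|P(Y,1)|\ge e^{-(2+\delta/5)y^2}\quad\text{for some }Y\in I=\big[(1+\tfrac\delta{100})y,\ (1+\tfrac\delta{50})y\big].\tag{28}$$
We shall compute the first order response at $Y=0$ and continue it analytically in $Y$.

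The function $g=\tau_{iY}f_s$ has covariance $e^{z\bar w}$, and $\mathbb Eg(z)g(w)=sJ_Y(z,w)$, where
$$J_Y=e^{-2Y^2}J'_Y,\qquad J'_Y(z,w)=e^{zw+2iY(z+w)} .$$
The map $Y\mapsto J'_Y$ is entire, with values in $\mathcal A(V\times V)$. We claim that
$$\|J_0\|\le Cd^2,\qquad \|J'_Y\|\le Cd^2e^{4d^2+60d\operatorname{Re}(Y+d)}\quad\text{if }|\arg(Y+d)|\le\pi/3.\tag{29}$$

For $z,w\in V$ write $z+w=\alpha+i\beta$. The shape of $V$ gives $\beta\ge-30d$ and $|\alpha|\le(\beta+30d)/4$. In the sector, therefore,
$$\operatorname{Re}\,2iY(z+w)\le60d\operatorname{Re}(Y+d)+2d\beta .$$
The weighted modulus of $e^{zw}$ is at most $e^{-\beta^2/2}$, and $2d\beta-\beta^2/2\le4d^2-\beta^2/4$. Finally, $\int_V\int_Ve^{-\beta^2/2}\le Cd^4$. This proves (29).

Apply (8) once to $\mathcal O\circ\tau_{2iy}$ with $G=\sqrt{1-h}\,F$, and transport the resulting $\Psi$ back. Since the law of $F$ is invariant under all $\tau_u$, this single function $\Psi$ serves in (19), at $s=0$, for every real $Y$. Define the real-linear functional
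$$\ell(J)=\tfrac12\,\mathbb E\langle D^2\Psi(\sqrt hF),\hat J\rangle,\qquad |\ell(J)|\le\Lambda\|J\| .$$
By (19), (20) and Taylor's formula, for all real $Y$ and $|s|\le h$,
$$P(Y,s)=s\,\ell(J_Y)+O\big(s^2\Lambda\|J_Y\|^2+\nu\big).\tag{30}$$
For $Y\in I$, (29) gives $\Lambda\|J_Y\|^2\le e^{-3y^2}$. Combining (30) at $s=h$ with (22), we get
$$P(Y,1)=\ell(J_Y)+O(e^{-3y^2}),\qquad Y\in I.\tag{31}$$

*We evaluate $\ell(J_0)$.* Take $s=e^{-d^2/4}$, which is less than $h$. Write $f_s=f_s(0)+f^\perp$, where the two summands are independent. For $|w|\ge d$, the variable $f^\perp(w)e^{-|w|^2/2}$ has a bounded density in the plane. Hence
$$\mathbb E\big|\log|f_s(w)|-\log|f^\perp(w)|\big|\le Ce^{-|w|^2/2},$$
and so $\mathbb E|Z(f_s)-Z(f^\perp)|\le Ce^{-d^2/2}$.

By (26) and $\int\psi=0$, we have $\mathbb EZ(f_s)=O(s^2\log L)$. By (25) with $p=3/2$, the fluctuations of $Z(f_s)$ are $O(d^{-2/3})$ in mean. So $\mathbb Ee^{iZ(f^\perp)}\to1$. A direct Gaussian computation gives
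$$\mathbb E(\operatorname{sgn}f_s(0))^2=\frac{\sqrt{1+s}-\sqrt{1-s}}{\sqrt{1+s}+\sqrt{1-s}}=\frac s2+O(s^3).$$
By independence, $P(0,s)=s(\frac12+o(1))$. Since $\Lambda=e^{d^2/20}$, the error in (30) is $o(s)$ at $Y=0$. We conclude that
$$\ell(J_0)=\tfrac12+o(1).\tag{32}$$

*We continue this to $Y\in I$.* Write $\ell=\ell_1+\overline{\ell_2}$, where $\ell_1,\ell_2$ are complex-linear of norm at most $\Lambda$. Put
$$A(Y)=\Big(\ell_1(J'_Y)+\overline{\ell_2(J'_{\bar Y})}\Big)\,e^{-5d^2-60d(Y+d)} .$$
This function is entire. By (29), $|A|\le1$ in the sector $|\arg(Y+d)|\le\pi/3$. By (32), $|A(0)|\ge e^{-66d^2}$. On $I$ we have $|A(Y)|\le e^{2Y^2}|\ell(J_Y)|$.

The map $Y\mapsto(Y+d)^{3/2}$ takes the sector onto the right half-plane and takes $0$ to $d^{3/2}$. The image of $I$ contains a segment $[T,(1+\delta/200)T]$ with $T\le(2y)^{3/2}$. On the circle $|t-T|=T/2$, the harmonic measure of this segment in the slit half-plane is at least $c(\delta)>0$, by scale invariance. On the same circle, the Green function $\log|(t+T)/(t-T)|$ is at most $\log5$. By the maximum principle, the harmonic measure at $d^{3/2}$ is at least $c'(\delta)\eta^{3/2}$. The two-constants theorem now gives
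$$\max_I|A|\ge\exp\Big(-\frac{66d^2}{c'(\delta)\eta^{3/2}}\Big)=\exp\big(-C(\delta)\sqrt\eta\,y^2\big).$$
Choose $\eta$ so that $C(\delta)\sqrt\eta\le\delta/20$. Since $2Y^2\le(2+\delta/10)y^2$ on $I$, (31) yields (28).

*Finally, we add up the observable along the bottom of the window.* With $Y$ from (28), put
$$S(g)=\sum_{a\in\mathbb Z,\ |a|\le L/100}\mathcal O_a(g),\qquad \mathcal O_a(g)=\mathcal O(\tau_{iY}\tau_ag).$$
Horizontal translations preserve both laws. Hence
$$\mathbb ES(F)=0,\qquad |\mathbb ES(f)|\ge M:=\tfrac1{100}\sqrt L\,e^{3\delta y^2/10}.\tag{33}$$
In (25) we may take for $\mu$ twice the sum of the unit masses at $a+iY$ and the measures $|\psi(w-a-iY)|\,d^2w$. It is supported in $Q$, and $\mu(\square)\le C/(1+|u-Y|)$ for a square at height $u$. So in both ensembles
$$\mathbb E|S-\mathbb ES|\le C_pL^{1/p}.\tag{34}$$

The term $\mathcal O_a$ is a function of the zeros in $K+a+iY\subset Q$, multiplied by $(\operatorname{sgn}g(b_a))^2$, where $b_a=b+a+iY$. To remove these extra phases, use (24) with $b'=b_a$, $b''=b_0$ and
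$$\Gamma_a=-(1-\tilde\chi)\arg\frac{w-b_a}{w-b_0}.$$
Here $\tilde\chi$ is a standard cutoff equal to $1$ on $|w-b_0|\le L/10$ and supported in $|w-b_0|\le L/5$, a disc inside $Q$. The corresponding $\psi_a$ is $O(L^{-2})$. Put $Z_a=2\int\psi_a\log|g|_*\,d^2w$.

By (24), $\mathcal O_ae^{iZ_a}$ is a function of the zeros in $Q$ times $(\operatorname{sgn}g(b_0))^2$, and this last factor does not depend on $a$. Therefore the modulus of
$$\tilde S=\sum_a\mathcal O_ae^{iZ_a}$$
is a function of the zeros in $Q$ alone. By (25) and (26), $\mathbb E|Z_a|\le C_pL^{2/p-2}$. Together with (34), this gives $\mathbb E|\tilde S-\mathbb ES|\le C_pL^{1/p}$ in both ensembles.

Choose $p<2$ so that $L^{1/p}\le\sqrt L\,e^{\delta y^2/10}$. By (33) and Markov's inequality, the event $\{|\tilde S|>M/2\}$ has probability at least $1-Ce^{-\delta y^2/5}$ for $f$, and at most $Ce^{-\delta y^2/5}$ for $F$. This proves (3).

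---

It remains to treat finite degree. Let $\Omega$ be as in (8), with $\max_\Omega|z|\le\sqrt N-y^2$. Apply (8) with $G=f^{(N)}$ or $G=F^{(N)}$, and let $v$ be the independent tail of the series (1). By (7), both $\mathbb E\|v\|_V$ and $\mathbb E[v]$ are at most $e^{-y^4/4}$. The first derivative bound in (8) then gives
$$\mathrm{TV}_\Omega(f^{(N)},f)\le3\nu,\qquad \mathrm{TV}_\Omega(F^{(N)},F)\le3\nu .\tag{35}$$
Take $y^2=c\log N$ and $\Omega=\Omega^{(N)}$. Then $\nu=N^{-c/\varepsilon}$, with $\varepsilon$ as small as we please. The set $\Omega^{(N)}$ lies in the window $Q$ with $L=H=\sqrt N$, and it contains the one with $L=H=\rho\sqrt N/3$. Since $\sqrt N\,e^{-4y^2}=N^{1/2-4c}$, statement (5) follows from (2), (3) and (35).

To summarize, the convergence of correlation functions found in [1] has been extended to a comparison of the full zero processes, based on the general estimate (8).

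(i) In a window of width $2L$ at height $y$, the zeros of the two ensembles can be coupled to agree exactly, except with probability $Le^{-(4-o(1))y^2}$, by (2). For windows of fixed size the distance is $e^{-(4+o(1))y^2}$, by (4).

(ii) For windows with $H=L$, the threshold $y\sim\frac12\sqrt{\log L}$ is sharp, by (3).

(iii) For Weyl polynomials, the bulk zeros reveal the symmetry class exactly up to height $(1+o(1))\sqrt{(\log N)/8}$, by (5).

We have not determined the behaviour at the critical height itself, or the threshold for long windows of bounded height. For those windows (2) holds but may not be sharp.
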